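\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Maximal symmetry rank in low dimensions]{A direct proof of the maximal symmetry rank theorem for non-negative curvature in low dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Galaz-Garcia and Searle classified the closed, simply connected, non-negatively curved manifolds of maximal symmetry rank in dimensions at most $6$. We give a short proof that uses no classification of torus actions and no Alexandrov geometry. The manifold is cut into two disk bundles, and a circle action on their common boundary determines how they are glued.
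\end{abstract}

\maketitle

\section{Introduction and main results}

The \emph{symmetry rank} of a closed Riemannian manifold is the largest dimension of a torus that acts on it effectively by isometries. Grove and Searle \cite{GS} determined the positively curved manifolds for which it is as large as possible. For non-negative sectional curvature, Galaz-Garcia and Searle \cite{GGS} conjectured that the symmetry rank of a closed, simply connected $n$-manifold is at most $[\frac{2n}{3}]$, and that, when $3$ divides $n$, only products of $3$-spheres attain this bound. In dimensions $4$, $5$ and $6$ an extremal action has \emph{cohomogeneity two}, that is, a two-dimensional orbit space. We give a new proof of the two theorems of \cite{GGS}.

\begin{thma}
Suppose that a torus acts isometrically, almost effectively and with cohomogeneity two on a closed, simply connected $n$-manifold $M$ of non-negative sectional curvature. Then, up to diffeomorphism, $M$ is
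\begin{itemize}
\item[(1)] one of $S^4$, $\C P^2$, $S^2\times S^2$, $\C P^2\#\pm\C P^2$, when $n=4$;
\item[(2)] one of $S^5$, $S^2\times S^3$ and the non-trivial $S^3$-bundle $S^2\tilde\times S^3$ over $S^2$, when $n=5$;
\item[(3)] $S^3\times S^3$, when $n=6$.
\end{itemize}
\end{thma}

\begin{thmb}
For $n\leq 9$, a torus acting isometrically and almost effectively on a closed, simply connected $n$-manifold of non-negative sectional curvature has dimension at most $[\frac{2n}{3}]$.
\end{thmb}

The proof in \cite{GGS} shows that the orbit space is a polygon with at most four vertices. It then quotes the classification of all cohomogeneity two torus actions on simply connected $4$-, $5$- and $6$-manifolds, due to Orlik and Raymond \cite{OR} and Oh \cite{Oh5,Oh6}, and this is where most of the work lies. Later treatments also pass through an equivariant classification. Galaz-Garcia and Kerin \cite{GGK} use the results of Orlik--Raymond and Oh to describe the actions on quotients of $S^3\times S^3$. Escher and Searle \cite{ES} streamline the case $n\leq 6$ within their classification of isotropy-maximal actions, which rests on a cross-sectioning theorem. Bartel \cite{Ba} reaches almost non-negative curvature by combining rational ellipticity \cite{GWY} with the classification in \cite{DES}. A concise proof that the labelled orbit space determines the smooth action is given by Wiemeler \cite{W}; it requires smooth invariant theory and cross-sections with controlled behavior at the boundary.

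With at most four vertices, this step can be left out. Removing a tube around one edge of the polygon leaves a single disk bundle. The removed tube is the mapping cylinder of a free circle action on its boundary, so \emph{every} equivariant gluing map extends over it. The manifold can then be read off. We construct no cross-section over the polygon and no diffeomorphism between orbit spaces.

The device of recovering a tube from the circle action on its boundary comes from Grove and Searle \cite{GS,GS2}, and for cohomogeneity one from Mostert \cite{M}. The splitting of a quadrilateral along two opposite edges is used in \cite[\S5]{GGK} to compute fundamental groups. Our contribution is to use these ideas in place of the classification theorems. The known preliminary facts are proved here too, and are credited where they occur.

Apart from textbook material (slices, tubes and collars as in \cite{Br}, O'Neill's formula, and the Gauss--Bonnet and Poincar\'e--Bendixson theorems), we quote one result: Barden's theorem on $5$-manifolds with $H_2=\Z$. It is applied only after $M^5$ has been identified with a quotient of $S^3\times S^3$ by a free linear circle action. Every such quotient satisfies the hypotheses of Theorem~A, so any proof has to name these manifolds. Theorem~A is proved in section~\ref{S:A} and Theorem~B in section~\ref{S:B}.

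\section{Proof of Theorem~A}\label{S:A}

Dividing by the finite kernel, we take all actions to be effective. The principal isotropy group of a torus action is then trivial. Throughout this section $T=T^{n-2}$ acts isometrically on a closed, simply connected Riemannian manifold $M^n$, $n\geq 4$, and $X^*$ denotes the image of $X\subset M$ in the orbit space $M^*$. Curvature enters only through Lemma~\ref{L:four}.

\subsection{Torus actions of cohomogeneity two}

Let $H$ be an isotropy group, of dimension $d$. Since $T$ is abelian, $H$ acts trivially on the tangent space of the orbit, and hence faithfully on the normal space $\R^{2+d}$. It preserves orientation, because $T$ is connected and $M$ is orientable. Thus $H\subset SO(2+d)$, and comparing ranks gives $d\leq 2$. If $d=0$, then $H$ is a cyclic group of rotations. If $d=1$ or $2$, the identity component of $H$ is a maximal torus of $SO(2+d)$, which is its own centralizer, so $H$ is this torus. In that case write $T=T'\times H$. By the slice theorem the orbit has a neighborhood
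\begin{equation}\label{E:chart}
T'\times\C^d\times\R^{2-d},
\end{equation}
where $T'$ acts on itself and $H=(S^1)^d$ acts coordinatewise on $\C^d$.

It follows that $M^*$ is a compact surface whose boundary consists of the orbits with $d>0$. The finitely many orbits with $d=2$ are its \emph{vertices}. The closures of the components of $\{d=1\}$ are its \emph{edges} $F_1,\dots,F_k$. Over the interior of $F_i$ the isotropy group is a constant circle $C_i$, whose class $v_i\in\pi_1(T)$ is defined up to sign. At a vertex where $F_i$ meets $F_j$, the isotropy group is $C_i\times C_j$. The first lemma goes back to \cite{OR,KMP}.

\begin{lemma}\label{L:disk}
The surface $M^*$ is a disk, $T$ acts freely over its interior, and $v_1,\dots,v_k$ generate $\pi_1(T)$. In particular $k\geq n-2\geq 2$, and there are $k$ vertices.
\end{lemma}

\begin{proof}
Paths in $M^*$ lift to $M$ and orbits are connected, so $M^*$ is simply connected. It is therefore a sphere or a disk. Delete from it the boundary and $m\geq 1$ interior points, among them all those with non-trivial isotropy. What remains is an open surface $U$, so its preimage is a trivial principal bundle $U\times T$. A loop in $U\times T$ bounds a disk in $M$. In general position this disk misses the vertex orbits, which have codimension four, and crosses the other deleted strata, which have codimension two, transversally. Hence $H_1(U\times T)$ is generated by meridians, one for each deleted interior point and one for each edge.

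If $M^*$ were a sphere, $m$ elements would generate a group of rank $(m-1)+(n-2)>m$. So $M^*$ is a disk, and $H_1(U\times T)=\Z^m\oplus\pi_1(T)$. The meridian of $F_i$ is $(0,\pm v_i)$. The meridian of the $j$th deleted orbit projects to $\pm q_j$ times the $j$th basis vector of $\Z^m$, where $q_j$ is the order of its isotropy group. Thus every $q_j$ is $1$. Repeating the argument with $m=0$ shows that the $v_i$ generate $\pi_1(T)$.
\end{proof}

We number the edges cyclically. The next bound is obtained in \cite{GGS} from Toponogov's theorem for Alexandrov spaces. The smoothness of the quotient metric, which we use instead, is a simple case of \cite{LT}.

\begin{lemma}\label{L:four}
The orbit space is a smooth Riemannian polygon with geodesic edges and right angles. If $M$ has non-negative curvature, then $k\leq 4$.
\end{lemma}

\begin{proof}
Consider the real plane $S=\{1\}\times\R^d\times\R^{2-d}$ in \eqref{E:chart}. At every point of $S$ with trivial isotropy, the tangent space of the orbit is the same coordinate subspace $V=\mathfrak t'\oplus i\R^d$, which is complementary to $S$. So the quotient metric is
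\[
|u|_*=\min_{w\in V}|u+w|,\qquad u\in TS,
\]
and this formula defines a smooth metric on all of $S$. The sign changes of the first $d$ coordinates are isometries of it, since they come from elements of $H$ preserving $S$ and $V$. Their mirrors are therefore geodesics, perpendicular to each other when $d=2$. Locally $M^*$ is the half-plane or quadrant that they bound. Changes of chart are isometries, so they are linear in normal coordinates about a nearby interior point and smooth up to the boundary.

If $M$ has non-negative curvature, O'Neill's formula shows that the Gauss curvature $\kappa$ of $M^*$ is non-negative. By Gauss--Bonnet, $2\pi=\int_{M^*}\kappa+k\pi/2\geq k\pi/2$.
\end{proof}

\begin{corollary}\label{C:six}
If $M$ has non-negative curvature, then $n-2\leq k\leq 4$, and so $n\leq 6$.
\end{corollary}

\subsection{Two disk bundles}

If a circle $C\subset T$ acts freely on a closed $T$-manifold $E$, put
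\[
E[C]=E\times_C D^2 .
\]
This is a $T$-manifold with boundary $E$, and it depends only on the action on $E$. By \eqref{E:chart}, the preimage $N_i$ of $F_i$ is a closed submanifold of codimension two. It is fixed by $C_i$, which rotates its normal planes with speed one. Hence \emph{a small closed tube about $N_i$ with boundary $E$ is $E[C_i]$}. Below, $\cup_E$ means gluing by the identity of $E$. Up to equivariant diffeomorphism, the result does not depend on the invariant collars used.

Assume from now on that $k\leq 4$. Let $A$ be a small closed tube about
\begin{itemize}
\item an orbit over an interior point of $F_1$, if $k=2$;
\item the orbit over the vertex $F_1\cap F_2$, if $k=3$;
\item the submanifold $N_2$, if $k=4$;
\end{itemize}
and let $E=\partial A$.

\begin{lemma}\label{L:glue}
The circle $C_k$ acts freely on $E$, and $M$ is equivariantly diffeomorphic to $A\cup_E E[C_k]$.
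\end{lemma}

\begin{proof}
Let $A'$ be a small tube about $N_k$, disjoint from $A$, with boundary $E'$. Let $W$ be the closed region between the two tubes. It suffices to show that $W$ is equivariantly diffeomorphic to $E\times[0,1]$. Indeed, this gives an equivariant diffeomorphism $f\colon E\to E'$, and $[e,z]\mapsto[f(e),z]$ extends it to an equivariant diffeomorphism $E[C_k]\to E'[C_k]=A'$.

In all three cases $W^*$ is a quadrilateral containing no vertex of $M^*$ (Figure~\ref{F:cases}). Two opposite sides are $E^*$ and $E'^*$. The other two, the \emph{lateral} sides, lie in $\partial M^*$. An invariant vector field on $W$ projects to a smooth field on $W^*$ tangent to the lateral sides: in the notation of Lemma~\ref{L:four}, restrict it to $S$ and project along $V$.

Choose an invariant field $X$ whose projection $X^*$ points inward along $E^*$, outward along $E'^*$, and from $E^*$ toward $E'^*$ along the lateral sides. These conditions are convex, so an invariant partition of unity reduces them to a local problem. Near a lateral side, plus or minus the coordinate field of the factor $\R$ in \eqref{E:chart} will do; elsewhere along $\partial W$, use a normal field. Like a constant field parallel to a side of a square, $X^*$ has winding number zero along $\partial W^*$. So we can alter it in the interior of $W^*$ until it has no zeros. The alteration lifts to $W$, because the action is free there.

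Now $X^*$ has no closed trajectory, since one would enclose a zero. By the Poincar\'e--Bendixson theorem, no trajectory stays in $W^*$ for all positive or for all negative time. Thus every trajectory of $X$ runs from $E$ to $E'$. It meets both transversally, so the travel time $\tau$ is a smooth invariant function on $E$. If $\varphi$ is the flow of $X$, then $(e,s)\mapsto\varphi_{s\tau(e)}(e)$ is the required diffeomorphism $E\times[0,1]\to W$.
\end{proof}

\begin{figure}
\begin{tikzpicture}[font=\small]
\begin{scope}
 \begin{scope}
  \clip (0,0) to[out=70,in=110] (2.8,0) to[out=-110,in=-70] (0,0);
  \draw[gray!40,line width=14pt,line cap=round] (2.8,0) to[out=-110,in=-70] (0,0);
  \fill[gray!40] (1.4,0.77) circle (0.35);
 \end{scope}
 \draw (0,0) to[out=70,in=110] (2.8,0) to[out=-110,in=-70] (0,0);
 \fill (0,0) circle (1.3pt) (2.8,0) circle (1.3pt);
 \node at (1.4,-0.05) {$W^*$};
 \node at (0.3,0.8) {$F_1$};
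 \node at (1.4,-1.05) {$F_2$};
\end{scope}
\begin{scope}[xshift=3.9cm]
 \begin{scope}
  \clip (0,-0.77)--(2.4,-0.77)--(1.2,0.95)--cycle;
  \fill[gray!40] (0,-0.77) rectangle (2.4,-0.52);
  \fill[gray!40] (1.2,0.95) circle (0.5);
 \end{scope}
 \draw (0,-0.77)--(2.4,-0.77)--(1.2,0.95)--cycle;
 \node at (1.2,-0.1) {$W^*$};
 \node at (0.3,0.2) {$F_1$};
 \node at (2.1,0.2) {$F_2$};
 \node at (1.2,-1.05) {$F_3$};
\end{scope}
\begin{scope}[xshift=7.7cm]
 \fill[gray!40] (0,-0.77) rectangle (2,-0.52);
 \fill[gray!40] (0,0.52) rectangle (2,0.77);
 \draw (0,-0.77) rectangle (2,0.77);
 \node at (1,0) {$W^*$};
 \node at (-0.3,0) {$F_1$};
 \node at (1,1.02) {$F_2$};
 \node at (2.3,0) {$F_3$};
 \node at (1,-1.05) {$F_4$};
\end{scope}
\end{tikzpicture}
\caption{The cases $k=2,3,4$, with $A^*$ shaded above and $A'^*$ below}\label{F:cases}
\end{figure}

\begin{corollary}\label{C:cases}
If $(n,k)=(4,2)$ or $(5,3)$, then $M$ is diffeomorphic to $S^n$. If $k=4$, then, equivariantly,
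\begin{equation}\label{E:square}
M\cong E[C_2]\cup_E E[C_4],\qquad E\cong T[C_1]\cup_T T[C_3].
\end{equation}
\end{corollary}

\begin{proof}
In the first two cases $v_1,\dots,v_k$ is a basis of $\pi_1(T)$, so $T=C_1\times\dots\times C_k$. By \eqref{E:chart}, $A=C_k\times D^{n-1}$, with $C_k$ acting on the first factor only. Therefore
\[
M\cong (S^1\times D^{n-1})\cup(D^2\times S^{n-2})=\partial(D^2\times D^{n-1})\cong S^n .
\]
If $k=4$, then $A=E[C_2]$, and $E^*$ is an arc from $F_1$ to $F_3$. Tubes in $E$ about its two end orbits are $T[C_1]$ and $T[C_3]$. Between them lies a principal $T$-bundle over an interval, which is a product.
\end{proof}

\subsection{Dimension $4$}

The case $k=2$ is settled by Corollary~\ref{C:cases}. A free linear action of a circle $C$ on $S^3$ is orthogonally conjugate to the Hopf action, so for any such action
\begin{equation}\label{E:hopf}
D^4\cup_{S^3}S^3[C]\cong\C P^2 .
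\end{equation}
If $k=3$, then $A$ is a ball $D^4$ with a linear action, and Lemma~\ref{L:glue} gives $M\cong\C P^2$.

Let $k=4$. Any two consecutive $v_i$ form a basis of $\pi_1(T)=\Z^2$. As in \cite{OR} and \cite[\S4]{GGK}, we choose coordinates and signs so that
\[
v_1=(1,0),\quad v_2=(0,1),\quad v_3=(1,a),\quad v_4=(b,1),\qquad 1-ab=\pm1 .
\]
Then $ab=0$ or $ab=2$, so one of $a,b$ is $0$ or one of them is $\pm1$. After a cyclic renumbering, either $C_2=C_4$ or $T=C_1\times C_3$.

If $C_2=C_4$, then \eqref{E:square} says that $M\cong E\times_{C_2}S^2$. This is a linear $S^2$-bundle over the closed surface $E/C_2$, which is simply connected because $M$ is. The two such bundles over $S^2$ are $S^2\times S^2$ and $\C P^2\#-\C P^2$.

If $T=C_1\times C_3$, then $E\cong(D^2\times S^1)\cup(S^1\times D^2)$ is $S^3$ with its standard linear action. By \eqref{E:hopf}, each of $E[C_2]$ and $E[C_4]$ is the complement of a ball in $\C P^2$, and they are glued by the identity of $S^3$. Hence $M\cong\C P^2\#\pm\C P^2$. This proves (1).

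\subsection{Dimensions $5$ and $6$}

By Corollaries~\ref{C:six} and~\ref{C:cases}, only $k=4$ remains. Suppose that circles $C,C'\subset T$ each act freely on a closed $T$-manifold $Y$. Splitting $S^3\subset\C^2$ into its two solid tori shows that
\[
Y[C]\cup_Y Y[C']\cong(Y\times S^3)/(C\times C')
\]
as $T$-manifolds, where $(c,c')$ acts by $(y,z,w)\mapsto((cc')^{-1}y,\,cz,\,c'w)$. This action is free, since $z$ and $w$ do not both vanish. Applying the formula to both parts of \eqref{E:square}, we obtain
\[
M\cong(T\times S^3\times S^3)/G,\qquad G=C_1\times C_3\times C_2\times C_4 .
\]
Here $G$ acts freely, in the standard way on $S^3\times S^3$ and through the inverse of the multiplication map $\rho\colon G\to T$ on $T$. By Lemma~\ref{L:disk}, $\rho$ is onto on fundamental groups. So $\rho$ is onto, and its kernel $K$ is a torus of dimension $6-n$. Each $G$-orbit meets $\{1\}\times S^3\times S^3$ in exactly one $K$-orbit. This recovers the description in \cite{GGK}:
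\[
M\cong(S^3\times S^3)/K,\qquad\text{with $K$ acting freely and linearly.}
\]

If $n=6$, then $K$ is trivial, which proves (3). If $n=5$, then $K$ is a circle, and the homotopy sequence of the bundle gives $H_2(M;\Z)=\pi_2(M)=\Z$. Part (2) now follows from the next theorem.

\begin{theorem}[Barden \cite{B}]
A closed, simply connected smooth $5$-manifold with $H_2(M;\Z)\cong\Z$ is diffeomorphic to $S^2\times S^3$ or to $S^2\tilde\times S^3$.
\end{theorem}

\section{Proof of Theorem~B}\label{S:B}

Suppose that $T^r$ acts effectively and isometrically on $M^n$, with $r>[\frac{2n}{3}]$.

If $n\leq 3$, then $r\geq n$. A principal orbit is then all of $M$, so $M$ is a torus and is not simply connected.

If $4\leq n\leq 6$, then $r\geq n-1$, and we argue as in \cite[Lemma 2.2]{I} and \cite{Ba}. Choose subtori $T^{n-2}\subset T^{n-1}\subset T^r$. By Lemma~\ref{L:disk}, the orbit space of $T^{n-2}$ has a vertex, so some isotropy group of $T^{n-1}$ has dimension $d\geq 2$. This group acts faithfully on the normal space of its orbit, which has dimension $d+1$. Hence $2d\leq d+1$, a contradiction.

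If $7\leq n\leq 9$, then $r\geq n-2$, and a subtorus $T^{n-2}$ contradicts Corollary~\ref{C:six}. \qed

\begin{rem}
The extremal manifolds in dimensions $2$ and $3$ are spheres. This is clear for $n=2$. If $T=T^2$ acts effectively on a closed, simply connected $3$-manifold $M$, then $M^*$ is an interval. The slice argument preceding \eqref{E:chart} shows that the action is free over its interior, with circle isotropy groups $C,C'$ at its ends. So $M\cong T[C]\cup_T T[C']$. Van Kampen's theorem forces $T=C\times C'$, and $M\cong S^3$.
\end{rem}

\end{document}
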